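\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Qab}{\Q^{\mathrm{ab}}}
\newcommand{\Ree}{{}^2F_4}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frt}{\mathfrak{t}}
\newcommand{\half}{\tfrac12}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\rank}{rank}

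\begin{document}

\title[Large Ree groups as regular Galois groups]{The large Ree groups as regular Galois groups over real cyclotomic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every simple Ree group $\Ree(q)$, $q=2^n\ge 8$, is the Galois group of a regular extension of $\Qab(t)$. Such an extension exists already over $\Q(\zeta_r+\zeta_r^{-1})$ whenever $2$ has order $n$ modulo $r$. The construction starts from a rigid quadruple in the algebraic group $F_4$ in characteristic two. It is glued from two hypergeometric triples of rank three and is symmetric under the exceptional endomorphism. The Ree group appears as the monodromy at a fixed point of this symmetry when the four branch points move. As an application, infinitely many of the groups $\Aut(\Ree(q))$ are Galois groups over $\Q$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

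A finite group $R$ is a \emph{regular Galois group} over a field $K\subset\overline{\Q}$ if there is a Galois extension of $K(t)$ with group $R$ in which $K$ is algebraically closed. The regular inverse Galois problem asks whether all finite groups have this property. For the maximal abelian extension $K=\Qab$ and for simple groups, much is known from the rigidity method of Belyi, Fried, Matzat and Thompson. The classical groups were treated by G.~Belyi \cite{Bel} and many exceptional groups of Lie type by G.~Malle \cite{Mal88}. These results are collected in \cite[Chapter II]{MM}, where several series of exceptional groups in characteristic two remain open. Later advances, which concern the field $\Q$, include the groups $F_4(p)$ for $p>3$ (see \cite{GLY}) and the Mathieu group $M_{23}$ (see \cite{M23}).

This article settles the problem over $\Qab$ for one of the open series, the large Ree groups $\Ree(2^n)$ with $n\ge3$ odd. To our knowledge, none of them was known to be a regular Galois group over $\Qab$. We write $\zeta_r$ for a primitive $r$-th root of unity.

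\begin{theorem}[=Theorem \ref{thm:main}]
Let $n\ge3$ be odd, and let $r$ be an odd positive integer such that $2$ has order $n$ modulo $r$, for instance $r=2^n-1$. Then $\Ree(2^n)$ is a regular Galois group over $\Q(\zeta_r+\zeta_r^{-1})$. In particular, it is a regular Galois group over $\Qab$.
\end{theorem}

Keeping track of the remaining Galois action gives a result over the rationals.

\begin{corollary}[=Corollary \ref{cor:Q}]
The group $\Aut(\Ree(2^n))$ is a Galois group over $\Q$ if $n=3\cdot 7^e$ with $e\ge0$, or if $n\equiv 3\bmod 4$ and both $n$ and $2n+1$ are prime.
\end{corollary}

We do not look for a rigid tuple in the Ree group itself. Let $G$ be the algebraic group $F_4$ in characteristic two and let $\sigma$ be the endomorphism whose fixed points form the Ree group. We construct a representation $\rho$ of the fundamental group of $\mathbb{P}^1\smallsetminus\{\pm\lambda,\pm1\}$ in $G$ which transforms the involution $z\mapsto -z$ into $\sigma$. When $\lambda$ moves along a loop preserving the class of $\rho$, the representation changes by conjugation with a unique element of $G$. With the fixed point $z=0$ as base point, this element is fixed by $\sigma$. We thus get a homomorphism from the fundamental group of a Hurwitz curve to the Ree group. We show that it is onto and that the Hurwitz curve is a rational curve over the stated field.

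The local monodromies of $\rho$ lie in classes of dimensions $16,36,16,36$, which add up to $2\dim G$. The first two come from a hypergeometric triple in a subgroup $\GL_3$, and the other two are their images under $\sigma$. Levelt's Lemma on such triples (\cite{BH}, compare Belyi's criterion in \cite{Bel}) gives both the existence of $\rho$ and its Galois invariance.

Several other ingredients have well-known precedents. For Hurwitz spaces and braid orbits of genus zero see \cite{FV} and \cite[Chapter III]{MM}. Galois groups are obtained as images of braid groups in the work of H.~V\"olklein \cite{Vol}. The tangent space argument for rigidity in an algebraic group can be found in \cite{SV}, and degenerate covers are used to control fields of definition in \cite{DE}. Our generation result depends on the list of maximal subgroups of $\Ree(q)$ due to Malle \cite{Mal91}, with the correction of D.~Craven \cite{Cra}.

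Section \ref{sec:F4} collects facts on $F_4$. The quadruple is constructed in section \ref{sec:quadruple}, and generation and rigidity are proved in section \ref{sec:generation}. Section \ref{sec:realization} contains the proof of the main theorem, and section \ref{sec:aut} treats the automorphism groups.

\section{The group $F_4$ in characteristic two}\label{sec:F4}

\subsection{Coordinates and the Ree group}

Let $k$ be an algebraic closure of $\F_2$ and let $G$ be the simple algebraic group of type $F_4$ over $k$, identified with its group of $k$-points. It has dimension $52$ and is both simply connected and adjoint. In particular, centralizers of semisimple elements and centres of Levi subgroups are connected.

We fix a maximal torus $T$ and write the root system $\Phi\subset\mathbb{R}^4$ as
\[
\text{long roots: } \pm e_i\pm e_j\ (i\neq j),\qquad
\text{short roots: } \pm e_i,\ \half(\pm1,\pm1,\pm1,\pm1).
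\]
A tilde, as in $\widetilde A_2$, marks a subsystem of short roots. Since squaring is bijective on $k^\times$, the characters $e_1,\dots,e_4$ identify the group $T$ with $(k^\times)^4$.

A Chevalley basis gives root vectors $E_\alpha\in\frg=\Lie(G)$ and root subgroups $U_\alpha=\{u_\alpha(s)\mid s\in k\}$. The conjugates of $u_\alpha(1)$ are the \emph{long} or \emph{short root elements}, according to the length of $\alpha$. They are involutions. We let $F$ be the Frobenius map, $F(u_\alpha(s))=u_\alpha(s^2)$.

\begin{notation}
Throughout, $n\ge3$ is odd, $q=2^n$ and $\theta=2^{(n-1)/2}$. Thus $q=2\theta^2$.
\end{notation}

The symmetric linear map
\[
\psi(\mu_1,\mu_2,\mu_3,\mu_4)=(\mu_4-\mu_3,\ \mu_3+\mu_4,\ \mu_2-\mu_1,\ \mu_1+\mu_2)
\]
satisfies $\psi^2=2$ and sends the short roots to the long roots. Put $\alpha'=\psi(\alpha)$ for short $\alpha$ and $\alpha'=\half\psi(\alpha)$ for long $\alpha$. No root is orthogonal to the $\sqrt2$-eigenspace of $\psi$, because it would be a rational eigenvector for $-\sqrt2$. Hence $\alpha\mapsto\alpha'$ preserves a positive system, and it is the usual symmetry of the corresponding Dynkin diagram. By \cite[Chapters 12--14]{Car} there is a bijective endomorphism $\sigma$ of $G$ with
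\[
\sigma(u_\alpha(s))=
\begin{cases}
u_{\alpha'}(s^{\theta})&\text{if $\alpha$ is long},\\
u_{\alpha'}(s^{2\theta})&\text{if $\alpha$ is short}.
\end{cases}
\]
It commutes with $F$ and satisfies $\sigma^2=F^n$. Its group of fixed points
\[
R:=G^\sigma=\Ree(q)
\]
is simple of order $q^{12}(q^6+1)(q^4-1)(q^3+1)(q-1)$. On $T$ we have
\begin{equation}\label{eq:sigmaT}
\sigma(t_1,t_2,t_3,t_4)=\big((t_4/t_3)^\theta,\ (t_3t_4)^\theta,\ (t_2/t_1)^\theta,\ (t_1t_2)^\theta\big).
\end{equation}
If $t\in T$ satisfies $\sigma(t)=t^{\pm1}$, the set of roots which are trivial on $t$ is stable under $\alpha\mapsto\alpha'$.

\subsection{The module of dimension 26}

The short root vectors generate an ideal
\[
V=\frt\oplus\bigoplus_{\beta\text{ short}}kE_\beta\ \subset\ \frg ,
\]
where $\frt=V^T$ has dimension two and is spanned by the images of the coroots of the short roots. We use the following standard facts.
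\begin{enumerate}
\item The $G$-modules $V$ and $\frg/V$ are irreducible of dimension $26$, and they remain irreducible for $R$ (see \cite{Ste}). The group $G$ acts faithfully on $V$.
\item There is a non-degenerate invariant quadratic form on $V$ whose polar form satisfies $(E_\beta|E_{-\beta})=1$. In particular $(v|v)=0$ and $(v|[E_\alpha,v])=0$ for all $v\in V$ and $\alpha\in\Phi$.
\item For $\alpha$ long, $\beta$ short and $v\in V$, we have
\begin{equation}\label{eq:action}
\begin{aligned}
u_\alpha(s)v&=v+s[E_\alpha,v],\\
u_\beta(s)v&=v+s[E_\beta,v]+s^2(v|E_\beta)E_\beta ,
\end{aligned}
\end{equation}
and $U_\alpha$ fixes $\frt$. For any root $\gamma$ and any short root $\mu\ne-\gamma$, the bracket $[E_\gamma,E_\mu]$ equals $E_{\gamma+\mu}$ if $\gamma+\mu$ is a short root, and is zero otherwise.
\end{enumerate}

Let $g\in G$ satisfy $g^2=1$. The function $v\mapsto(v|gv)$ is additive and homogeneous of degree two. So there is a unique vector $S(g)\in V$ with
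\begin{equation}\label{eq:S}
(v|gv)=(v|S(g))^2\qquad\text{for all }v\in V .
\end{equation}
We have $S(fgf^{-1})=fS(g)$ for $f\in G$, and $S(u_\beta(1))=E_\beta$ for short $\beta$.

\begin{lemma}\label{lem:pair}
Let $g_1$ be a long and $g_2$ a short root element, and put $g=(g_1g_2)^2$. Then $g^2=1$, and $g$ commutes with $g_1$ and $g_2$. If $g_1$ does not fix $S(g_2)$, then
\[
S(g)=(g_1-1)S(g_2)\qquad\text{and}\qquad \rank_V(g-1)\le 11 .
\]
\end{lemma}

\begin{proof}
In characteristic two, the root subgroups of the highest long root and of the highest short root are both normal in the Borel subgroup. By the Bruhat decomposition and conjugation with $T$, we may therefore assume that $g_1=u_\alpha(1)$ and $g_2=u_\beta(1)$. If the angle between $\alpha$ and $\beta$ is $45^\circ$ or $90^\circ$, the two elements commute. Then $g=1$ and $g_1$ fixes $S(g_2)$.

Otherwise $\delta=\alpha+\beta$ is a short root and $\gamma=\alpha+2\beta$ is a long root. The commutator relations give $g=u_\gamma(1)u_\delta(1)$, and both factors commute with each other and with $g_1,g_2$. The operator $(u_\gamma(1)-1)(u_\delta(1)-1)$ shifts weights by $\gamma+\delta$ or $\gamma+2\delta$. These vectors have length greater than $2$, so the operator vanishes on $V$. Now \eqref{eq:action} yields $S(g)=E_\delta=(g_1-1)E_\beta$.

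Finally, $g$ fixes $E_\mu$ for the four short roots $\mu$ orthogonal to $\alpha$ and $\beta$. The orthogonal complement of these four vectors has dimension $22$, and $(g-1)^2=0$. This gives the bound on the rank.
\end{proof}

\subsection{Component groups}

For a unipotent element $u$ of a reductive group over $k$, let $A(u)$ be the component group of its centralizer. We quote three facts.
\begin{itemize}
\item In an adjoint group with simple factors of types $A$, $B$ and $C$, the group $A(u)$ has exponent at most two (\cite{LS}).
\item If $u\in G$ is not regular, then $A(u)$ is trivial, of order $2$, symmetric of order $6$, or dihedral of order $8$ (\cite[Table 22.1.4]{LS}).
\item A regular unipotent element of $G$ has exactly two Jordan blocks on $V$ (\cite{Law}).
\end{itemize}

\begin{lemma}\label{lem:component}
If $f\in G$ satisfies $\dim V^f\ge3$, then $f^2\in C_G(f)^\circ$.
\end{lemma}

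\begin{proof}
Let $f=f_sf_u$ be the Jordan decomposition and put $L=C_G(f_s)$, so that $C_G(f)=C_L(f_u)$. The order of $f_s$ is odd. By the Borel--de Siebenthal description of centralizers, $L$ is either $G$, a proper Levi subgroup, or of type $A_2\widetilde A_2$.

If $L=G$, then $f$ is unipotent and not regular. Its image in $A(f)$ is central, and each of the groups listed above has a centre of order at most two.

If $L$ is a proper Levi subgroup, its centre is connected and its simple factors have type $A$, $B$ or $C$. So the component group of $C_L(f_u)$ has exponent at most two.

In the last case, $f_s$ generates the common centre of the two factors $\SL_3$. The space $V^{f_s}$ is the Lie algebra $\mathfrak{sl}_3$ of the factor $\widetilde A_2$, and the other factor acts trivially on it. A regular unipotent element of $\SL_3$ has a two-dimensional fixed space in $\mathfrak{sl}_3$. Hence the $\widetilde A_2$-component of $f_u$ is trivial or a transvection. It is therefore centralized by a one-dimensional torus of $\SL_3$ containing the centre, and so $f_s\in C_G(f)^\circ$. Every unipotent element of $\SL_3$ lies in the identity component of its centralizer, so $f_u\in C_G(f)^\circ$ as well.
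\end{proof}

\section{A symmetric quadruple}\label{sec:quadruple}

\begin{assumption}\label{ass:r}
We fix an odd positive integer $r$ such that $2$ has order $n$ modulo $r$. We choose $a\in\F_q^\times$ of order $r$ and put $b=a^\theta$, so that $b^{2\theta}=a$.
\end{assumption}

We have $r>1$. Since $n$ is odd, $r$ is prime to $3$ and to $17$. From $2\theta^2\equiv1\bmod r$ we get the following test, for integers $i$ and $l$:
\begin{equation}\label{eq:norm}
a^ib^l=1\quad\Longrightarrow\quad r\mid 2i^2-l^2 .
\end{equation}

\subsection{The construction}

We need Levelt's Lemma in the following form. The proof in \cite[Theorem 3.5]{BH} is valid over $k$.

\begin{lemma}[Levelt]\label{lem:Levelt}
Let $p_1,p_2\in k[X]$ be coprime monic polynomials of degree $N$ with non-zero constant terms. Up to simultaneous conjugation, there is exactly one pair $g_1,g_2\in\GL_N(k)$ with characteristic polynomials $p_1,p_2$ and $\rank(g_1-g_2)=1$, namely the pair of companion matrices.
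\end{lemma}

The root subgroups for $\pm e_i\pm e_j$ with $1\le i<j\le3$ generate a subgroup $\SL_4\subset G$. Its diagonal torus is $\{t_4=1\}$, and the weights of its natural module are
\[
\epsilon_0=\half(e_1+e_2+e_3),\qquad \epsilon_i=e_i-\epsilon_0\quad(i=1,2,3).
\]
We embed $\GL_3$ in this subgroup by $g\mapsto\operatorname{diag}(\det g^{-1},g)$. We write $D=\SL_3$ for its derived group, which has the roots $e_i-e_j$ with $i,j\le3$.

Consider the element
\begin{equation}\label{eq:h}
h=(b^2,\,b^{-2},\,a^2,\,1)\in T .
\end{equation}
By \eqref{eq:sigmaT} it satisfies $\sigma(h)=h^{-1}$. It lies in $\GL_3$, where it is the matrix
\[
h=\operatorname{diag}(a^{-1}b^2,\ a^{-1}b^{-2},\ a).
\]
By \eqref{eq:norm}, these three eigenvalues are distinct and different from $1$ and $a^{-1}$.

Take the companion matrices of $(X-a^{-1})(X-1)^2$ and of the characteristic polynomial of $h$, and diagonalize the latter over $\F_q$. This gives a cyclic matrix $y\in\GL_3(\F_q)$ with eigenvalues $a^{-1},1,1$ and $\rank(y-h)=1$. Put
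\[
x=yh^{-1},\qquad x'=\sigma(x),\qquad y'=\sigma(y).
\]
Since $\det y=\det h$, the element $x$ is a transvection in $D$. So $x$ is a long root element and $x'$ is a short root element. We have
\begin{equation}\label{eq:product}
xy=h,\qquad x'y'=h^{-1},\qquad xyx'y'=1 .
\end{equation}
All four elements lie in $G(\F_q)$, hence $\sigma(x')=x$ and $\sigma(y')=y$. They generate a finite $\sigma$-stable group
\[
H:=\langle x,y,x',y'\rangle .
\]

The group $D'=\sigma(D)$ has the roots
\begin{equation}\label{eq:Droots}
\pm e_3,\qquad \pm\half(1,-1,1,1),\qquad \pm\half(-1,1,1,-1).
\end{equation}
We identify it with $\SL_3$ in such a way that $\sigma\colon D\to D'$ raises all matrix entries to the power $\theta$.

\begin{lemma}\label{lem:entries}
All nine entries of each of the matrices $x-1$ and $x'-1$ are non-zero.
\end{lemma}

\begin{proof}
The matrix $x-1$ has rank one, so a zero entry would lie in a zero row or a zero column. The corresponding coordinate vector would be a left or right eigenvector of $y=xh$, with an eigenvalue of $h$. This is impossible. The claim for $x'$ follows by applying $\sigma$.
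\end{proof}

\begin{lemma}\label{lem:classes}
The conjugacy classes of $x,y,x',y'$ in $G$ have dimensions $16,36,16,36$. Moreover, $\dim V^x=20$ and $\dim V^y=10$.
\end{lemma}

\begin{proof}
The long root elements form a class of dimension $16$. In $\SL_4$, the element $y$ has the eigenvalues $a,a^{-1},1,1$ and a Jordan block of size two. So it is conjugate to $\alpha^\vee(a)u_\gamma(1)$ for orthogonal long roots $\alpha,\gamma$. Since $a^2\ne1$, the centralizer of $\alpha^\vee(a)$ is a Levi subgroup of type $C_3$, of dimension $22$. The element $u_\gamma(1)$ is a symplectic transvection in it, with a class of dimension $6$. Hence the class of $y$ has dimension $52-22+6=36$. The bijective morphism $\sigma$ preserves the dimensions of classes.

By \eqref{eq:action}, the rank of $u_\gamma(1)-1$ on $V$ is the number of short roots $\mu$ for which $\mu+\gamma$ is a short root. There are six of them, and four are orthogonal to $\alpha$. The fixed space of $\alpha^\vee(a)$ has dimension $14$. This gives $\dim V^x=26-6$ and $\dim V^y=14-4$.
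\end{proof}

\subsection{Uniqueness of the gluing}

The torus $Z=\{t\in T\mid t_1=t_2=t_3\}$ centralizes $D$ and $h$, hence $x$ and $y$. Its image
\[
Z'=\sigma(Z)=\{t\in T\mid t_3=1,\ t_2=t_1t_4\}
\]
centralizes $x'$ and $y'$. Since $Z\cap Z'=1$, we have $T=ZZ'$.

\begin{lemma}\label{lem:gluing}
Let $g_1,\dots,g_4\in G$ have product $1$. Assume that the pair $(g_1,g_2)$ is conjugate to $(x,y)$ and that the pair $(g_3,g_4)$ is conjugate to $(x',y')$. Then $(g_1,g_2,g_3,g_4)$ is conjugate to $(x,y,x',y')$.
\end{lemma}

\begin{proof}
On $h$, the short roots other than $\pm e_4$ take the values $b^{\pm2}$, $a^{\pm2}$, $a^{\pm1}$ and $a^{\pm1}b^{\pm2}$. None of these is $1$, by \eqref{eq:norm}. Since $e_4'=e_1+e_2$, we get $C_G(h)=LTL'$ with the commuting subgroups
\[
L=\langle U_{\pm e_4}\rangle,\qquad L'=\sigma(L)=\langle U_{\pm(e_1+e_2)}\rangle .
\]
The group $L$ commutes with $\SL_4$. Therefore
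\begin{equation}\label{eq:factor}
C_G(h)=(LZ)(Z'L')=C_G(x,y)\cdot C_G(x',y').
\end{equation}

We may assume that $(g_1,g_2)=(x,y)$ and $(g_3,g_4)=g(x',y')g^{-1}$. The product relation shows that $g$ centralizes $h$. By \eqref{eq:factor} we may take $g\in C_G(x,y)$, and then $g$ conjugates one quadruple into the other.
\end{proof}

\section{Generation and rigidity}\label{sec:generation}

\subsection{Two elements of the Ree group}

The following two elements will turn out to be local monodromies of the cover to be constructed:
\begin{equation}\label{eq:cj}
c=(a^{-4}b^2,\ a^{-4}b^{-2},\ a^{-2},\ b^{-8})\in T,\qquad j=(xx')^2 .
\end{equation}
The element $c$ has order $r$, and $\sigma(c)=c$ by \eqref{eq:sigmaT}. By Lemma \ref{lem:pair}, we have $\sigma(j)=j^{-1}=j$. So $c,j\in R$.

Furthermore $ch^{-1}=(a^{-4},a^{-4},a^{-4},b^{-8})$ lies in $Z$, and hence $ch=\sigma(ch^{-1})$ lies in $Z'$. Consequently
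\begin{equation}\label{eq:ctwist}
c\,(x,y)\,c^{-1}=h\,(x,y)\,h^{-1},\qquad
c\,(x',y')\,c^{-1}=h^{-1}(x',y')\,h .
\end{equation}

\begin{lemma}\label{lem:c}
Every root which is trivial on $c$ is one of $\pm e_1$, $\pm(e_4-e_3)$.
\end{lemma}

\begin{proof}
Write the value of a short root on $c$ as $a^ib^l$. For $\pm e_1$ and $\pm e_2$ we have $2i^2-l^2=28$. For the other short roots, $(|i|,|l|)$ is one of
\[
(2,0),\quad(0,8),\quad(5,4),\quad(3,4),\quad(1,2),\quad(1,6),
\]
with $2i^2-l^2=8,\,-64,\,34,\,2,\,-2,\,-34$. By \eqref{eq:norm}, only $\pm e_1$ and $\pm e_2$ can be trivial on $c$, and only if $r=7$. In that case $q=8$ and $b=a^2$, so $e_2(c)=a^{-8}\neq1$. The assertion on long roots follows from $e_1'=e_4-e_3$.
\end{proof}

Let $\Sigma$ be the set of the $18$ short roots different from $\pm e_4$ and $\pm\half(1,1,1,\pm1)$. It is the union of the three triples
\begin{gather*}
\{e_1,\ e_2,\ e_3\},\\
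\{\half(-1,1,1,1),\ \half(1,-1,1,1),\ \half(1,1,-1,1)\},\\
\{\half(-1,1,1,-1),\ \half(1,-1,1,-1),\ \half(1,1,-1,-1)\}
\end{gather*}
and their negatives. Each of these six triples contains exactly one root $\beta$ from \eqref{eq:Droots}. Let $V_\beta$ be the span of the root vectors of that triple.

By \eqref{eq:action}, the group $D$ acts on $V_\beta$, in the basis of root vectors, by the natural representation or its contragredient. It fixes $\frt$ and the vectors $E_\mu$ with $\mu$ short and $\mu\notin\Sigma$. Let $N$ and $N'$ be the operators $x-1$ and $x'-1$ on $V$. Lemma \ref{lem:entries} shows:
\begin{equation}\label{eq:N}
\text{on each $V_\beta$, all nine matrix entries of $N$ are non-zero.}
\end{equation}
The subspace $\Lie(D')=\mathfrak{sl}_3$ of $V$ is spanned by the six vectors $E_\beta$ and by $\frt$, which is the space of diagonal matrices.

\begin{lemma}\label{lem:support}
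We have $S(j)=\sum_{\mu\in\Sigma}s_\mu E_\mu$ with all $s_\mu\ne0$. Moreover, $j\neq1$ and $\rank_V(j-1)\le11$.
\end{lemma}

\begin{proof}
The element $x'$ is conjugate in $D'$ to an elementary matrix $u_\beta(1)$. Hence $S(x')$ is the matrix $x'-1\in\mathfrak{sl}_3$. It has a non-zero coefficient at each of the six vectors $E_\beta$. By \eqref{eq:N}, the vector $NS(x')$ has the asserted form. Now apply Lemma \ref{lem:pair}.
\end{proof}

\begin{lemma}\label{lem:nofixed}
The elements $c$ and $j$ have no common non-zero fixed vector in $V$.
\end{lemma}

\begin{proof}
Let $v$ be fixed by both. By Lemma \ref{lem:c} we can write $v=v_0+p_+E_{e_1}+p_-E_{-e_1}$ with $v_0\in\frt$. The condition $jv=v$ means $xx'v=x'xv$, that is
\begin{equation}\label{eq:NN}
NN'v=N'Nv .
\end{equation}

We compare the coefficients of $E_\mu$ for $\mu=\half(1,1,1,1)$. On the left it is zero, since $\mu\notin\Sigma$. The vector $Nv$ is a combination of the $E_{\pm e_i}$ with $i\le3$, and its coefficient at $E_{e_2}$ is a non-zero constant times $p_+$. Among these six roots, only $e_2$ is congruent to $\mu$ modulo the span of \eqref{eq:Droots}. The root vectors for $e_2$, $\mu$ and $\half(1,1,-1,1)$ span a natural or contragredient module for $D'$. So the coefficient of $E_\mu$ in $N'E_{e_2}$ is non-zero by Lemma \ref{lem:entries}. It follows that $p_+=0$. The same argument with $-\mu$ gives $p_-=0$.

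Now $v\in\frt$, so $Nv=0$, and \eqref{eq:NN} gives $NN'v=0$. The vector $N'v$ lies in $\Lie(D')$, where the kernel of $N$ is $\frt$ by \eqref{eq:N}. Hence both $v$ and $x'vx'^{-1}$ are diagonal matrices in $\mathfrak{sl}_3$. If $v\neq0$, then $v$ is not scalar and so has a simple eigenvalue. Then $x'$ maps a coordinate axis to a coordinate axis. But every column of $x'$ has two non-zero entries off the diagonal. Thus $v=0$.
\end{proof}

\subsection{Maximal subgroups}

We use the following classification. The last item was added in \cite{Cra}. For the description of (b) and (c) in terms of $G$, see also \cite{LSS}.

\begin{theorem}[Malle \cite{Mal91}, Craven \cite{Cra}]\label{thm:max}
Every maximal subgroup of $R$ is one of the following:
\begin{enumerate}
\item[(a)] $P^\sigma$ for a $\sigma$-stable parabolic subgroup $P$ with Levi factor of type $B_2$ or $A_1\widetilde A_1$;
\item[(b)] $\mathrm{Sz}(q)\wr2$ or $\mathrm{Sp}_4(q){:}2$, of the form $N_G(M)^\sigma$ for a $\sigma$-stable subgroup $M$ of type $B_2B_2$;
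\item[(c)] $\mathrm{SU}_3(q){:}2$ or $\mathrm{PGU}_3(q){:}2$, of the form $N_G(M)^\sigma$ for a $\sigma$-stable subgroup $M$ of type $A_2\widetilde A_2$;
\item[(d)] a torus normalizer of order
\[
48(q+1)^2,\qquad 96(q\pm2\theta+1)^2\qquad\text{or}\qquad 12\big(q^2+q+1\pm2\theta(q+1)\big);
\]
\item[(e)] $\Ree(q_0)$, where $q$ is a proper power of $q_0$;
\item[(f)] $\PGL_2(13)$, for $q=8$.
\end{enumerate}
\end{theorem}

\begin{proposition}\label{prop:generation}
The elements $c$ and $j$ generate $R$.
\end{proposition}

\begin{proof}
We show that no subgroup in Theorem \ref{thm:max} contains both elements.

\medskip\noindent\emph{Case} (a).
Assume $c,j\in P$, and let $T_1$ be a maximal torus of $P$ containing $c$. By Lemma \ref{lem:c}, the torus
\[
T_0=\{t\in T\mid t_1=1,\ t_3=t_4\}
\]
is central in the connected reductive group $C_G(c)$. Hence $T_0\subset T_1$. Choose a cocharacter of $T_1$ defining $P$, and let $V=\bigoplus_iV(i)$ be the resulting grading. It is stable under $T_0$.

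The subspace $\bigoplus_{i>0}V(i)$ is totally isotropic and stable under $j$. By \eqref{eq:S}, the vector $S(j)$ lies in its orthogonal complement $\bigoplus_{i\ge0}V(i)$. So does each component $S_\omega$ of $S(j)$, where $\omega$ runs through the weights of $T_0$. Therefore, if $(S_\omega|S_{-\omega})\ne0$, both $\omega$ and $-\omega$ occur in $V(0)$.

The restriction of a root $\mu$ to $T_0$ is recorded by the pair $(\mu_2,\mu_3+\mu_4)$. Each of the three pairs
\[
(1,0),\qquad(0,1),\qquad(\half,1)
\]
comes from exactly one element of $\Sigma$, namely from $e_2$, $e_3$ and $\half(-1,1,1,1)$ respectively. By Lemma \ref{lem:support}, we have $(S_\omega|S_{-\omega})\neq0$ for these three weights. So $T_0$ has at least six distinct non-zero weights on $V(0)$. But the non-zero weights of $T_1$ on $V(0)$ are the short roots of the Levi factor, and there are at most four of them. This is a contradiction.

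\medskip\noindent\emph{Case} (b).
By Lemma \ref{lem:nofixed}, it suffices to show that $N_G(M)$ fixes a non-zero vector of $V$. For this purpose we may conjugate $M$ so that it contains $T$ and its short roots are $\pm e_1,\dots,\pm e_4$. The coroots $\pm2e_i$ are congruent to each other, and non-zero, modulo twice the coroot lattice. So they all define the same non-zero vector in $\frt$. Every root of $M$ is even on these coroots, hence $M$ fixes the vector. So does $N_G(M)\cap N_G(T)$, which permutes the $\pm e_i$. These two groups generate $N_G(M)$.

\medskip\noindent\emph{Case} (c).
We show that $\rank_V(g-1)=12$ for every involution $g\in N_G(M)^\sigma$. This excludes $j$, by Lemma \ref{lem:support}. The centre of $M$ has order three and decomposes $V$ as
\[
V=\mathfrak{sl}_3\oplus W\oplus W^*.
\]
Here $\mathfrak{sl}_3$ is the Lie algebra of the factor $\widetilde A_2$, and $W$ is a tensor product of three-dimensional modules for the two factors.

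Suppose $g\in M$. Since $\sigma$ interchanges the factors and fixes $g$, both unipotent components of $g$ are transvections. For a tensor product $u$ of two transvections of $k^3$, the rank of $u-1$ is $4$. This applies to $W$, to $W^*$ and to $\mathfrak{gl}_3=\mathfrak{sl}_3\oplus k$. The total rank is $12$.

Suppose $g\notin M$. The group $N_G(M)/M$ has order two and is generated by the element $-1$ of the Weyl group. So $g$ interchanges $W$ and $W^*$, which contributes $9$ to the rank, and it induces an outer involution of $\SL_3$. Such an involution is given by a non-degenerate symmetric bilinear form on $k^3$. In an orthonormal basis it acts on $\mathfrak{sl}_3$ by transposition, which contributes $3$.

\medskip\noindent\emph{Case} (d).
Every prime divisor of these orders divides $6(q+1)(q^2+1)(q^4-q^2+1)$. This number is prime to $r$, because $q\equiv1\bmod r$ and $r$ is prime to $6$. So these groups do not contain $c$.

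\medskip\noindent\emph{Case} (e).
Let $\ell$ be a prime divisor of $r$. The order of $q_0$ modulo $\ell$ is odd, so $\ell$ divides no number $q_0^i+1$. By the order formula, a Sylow $\ell$-subgroup of $\Ree(q_0)$ lies in the torus $(\Z/(q_0-1))^2$. If $\Ree(q_0)$ contained an element of order $r$, we would get $r\mid q_0-1$. This contradicts Assumption \ref{ass:r}.

\medskip\noindent\emph{Case} (f).
Both classes of involutions of $\PGL_2(13)$ meet the dihedral subgroup of order $24$. So $j$ would normalize a subgroup $\langle u\rangle\subset R$ of order three. The centralizer of an element of order three in $G$ has type $B_3$, $C_3$ or $A_2\widetilde A_2$, and $\sigma$ interchanges the first two types. Hence $M=C_G(u)$ has type $A_2\widetilde A_2$ and $j\in N_G(M)^\sigma$. This was excluded in case (c).
\end{proof}

\begin{corollary}\label{cor:H}
The group $H$ contains $R$. Consequently, $C_G(H)=1$, and the $H$-module $\frg$ has no non-zero trivial quotient.
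\end{corollary}

\begin{proof}
By \eqref{eq:product} and \eqref{eq:ctwist}, the element $c$ normalizes $H$. So $H\cap R$ is normal in $\langle c,j\rangle=R$. It contains $j\ne1$ and therefore equals $R$. The other assertions follow from the irreducibility of $V$ and $\frg/V$ under $R$, since $G$ has trivial centre.
\end{proof}

\subsection{Rigidity}

Let us call $(g_1,g_2,g_3,g_4)$ \emph{admissible} if its entries generate $H$, have product $1$, and are conjugate in $G$ to $x,y,x',y'$ in some order.

\begin{proposition}\label{prop:twist}
Let $(g_1,g_2,g_3,g_4)$ be admissible and put $f=g_1g_2$. Assume that $g_1,g_2$ are conjugate, in some order, either to $x,x'$ or to $x,y$. Then
\[
(f^2g_1f^{-2},\ f^2g_2f^{-2},\ g_3,\ g_4)
\]
is conjugate in $G$ to $(g_1,g_2,g_3,g_4)$.
\end{proposition}

\begin{proof}
In the first case, the two quadruples are equal by Lemma \ref{lem:pair}. Consider the second case.

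Let $C_i$ be the class of $g_i$, and let $\mathcal N$ be the fibre over $1$ of the multiplication map $C_1\times\dots\times C_4\to G$. We claim that the $G$-orbit of an admissible point of $\mathcal N$ is open in $\mathcal N$. At such a point, which we again write as $(g_1,\dots,g_4)$, the image of the differential of the multiplication map contains
\[
\sum_{i=1}^4\Ad(g_1\cdots g_{i-1})(1-\Ad g_i)\,\frg=\sum_{i=1}^4(1-\Ad g_i)\,\frg .
\]
By Corollary \ref{cor:H} this is $\frg$. By Lemma \ref{lem:classes}, the variety $\mathcal N$ is therefore smooth of dimension $104-52=52$ along the orbit. The orbit has dimension $52$ as well, since $C_G(H)=1$. This proves the claim.

Lemma \ref{lem:classes} also gives $\dim V^f\ge20+10-26=4$. So $f^2\in C_G(f)^\circ$ by Lemma \ref{lem:component}. Consider the morphism
\[
C_G(f)^\circ\to\mathcal N,\qquad u\mapsto(ug_1u^{-1},\,ug_2u^{-1},\,g_3,\,g_4).
\]
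The images of $1$ and of $f^2$ are admissible, because $f\in\langle g_1,g_2\rangle$. The preimages of their orbits are non-empty open subsets of an irreducible variety. They meet, so the two orbits coincide.
\end{proof}

\section{The regular realization}\label{sec:realization}

\subsection{A family of spheres with four punctures}

Consider the $\Q$-varieties
\[
B=\mathbb{P}^1\smallsetminus\{0,1,-1,\infty\},\qquad
\mathcal X=\{(\lambda,z)\in B\times\mathbb{P}^1\mid z\ne\pm\lambda,\ z\neq\pm1\}.
\]
We take $\lambda=\half$ and $z=0$ as base points. Let $X$ be the complex fibre over $\half$, and let $\Delta$ be the profinite completion of $\pi_1^{\mathrm{top}}(X,0)$. The section $z=0$ splits the exact sequence of \'etale fundamental groups
\[
1\to\Delta\to\pi_1(\mathcal X)\to\pi_1(B)\to1
\]
(see \cite[Expos\'e XIII]{SGA1}). So $\pi_1(B)$ acts continuously on $\Delta$ by automorphisms, and topological loops act by the usual monodromy. The involution $\iota(\lambda,z)=(\lambda,-z)$ fixes the section pointwise. Hence it induces an automorphism $\iota$ of $\Delta$ which commutes with this action.

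Let $\mathbb D$ be the disc $|z-1|\le1$. Let $\xi$ be the simple positive loop around $\half$ joined to $0$ along the real axis. Let $\eta$ be the simple positive loop around $1$ in $\mathbb D$ such that $\xi\eta$ is the boundary of $\mathbb D$. With $\xi'=\iota(\xi)$ and $\eta'=\iota(\eta)$, these loops generate $\pi_1^{\mathrm{top}}(X,0)$, with the single relation $\xi\eta\xi'\eta'=1$. By \eqref{eq:product}, there is a continuous surjection
\begin{equation}\label{eq:rho}
\rho\colon\Delta\to H,\qquad(\xi,\eta,\xi',\eta')\mapsto(x,y,x',y'),\qquad \rho\circ\iota=\sigma\circ\rho .
\end{equation}
We write $[\rho]$ for its class under conjugation by $G$.

\begin{notation}
Let $K=\Q(\zeta_r+\zeta_r^{-1})$. We put
\[
\Gamma=\{\gamma\in\pi_1(B_K)\mid[\rho\circ\gamma]=[\rho]\},\qquad
\overline\Gamma=\Gamma\cap\pi_1(B_{\overline\Q}).
\]
\end{notation}

There are only finitely many continuous homomorphisms $\Delta\to H$. So the stabilizer of $\rho$ is open in $\pi_1(B_K)$, and so is $\Gamma$. Since $C_G(H)=1$, every $\gamma\in\Gamma$ determines a unique $m(\gamma)\in G$ with
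\begin{equation}\label{eq:m}
\rho(\gamma(\delta))=m(\gamma)\,\rho(\delta)\,m(\gamma)^{-1}\qquad\text{for all }\delta\in\Delta .
\end{equation}
The map $m$ is a homomorphism with open kernel.

\subsection{The geometric monodromy}

Let $\tau_0$ and $\tau_1$ be the loops $|\lambda|=\half$ and $|\lambda-1|=\half$ in $B(\mathbb C)$.

\begin{proposition}\label{prop:image}
We have $m(\overline\Gamma)=m(\Gamma)=R$.
\end{proposition}

\begin{proof}
Apply $\sigma$ to \eqref{eq:m}. Since $\sigma\circ\rho=\rho\circ\iota$ and $\iota$ commutes with $\gamma$, the element $\sigma(m(\gamma))$ also satisfies \eqref{eq:m}. By uniqueness, $m(\gamma)\in G^\sigma=R$.

Along $\tau_1$, the puncture $\lambda$ turns once around $1$ inside $\mathbb D$, and $-\lambda$ turns once around $-1$ inside $-\mathbb D$. The monodromy is the product of the Dehn twists along curves just inside the boundaries of these two discs. It conjugates $\xi,\eta$ by $(\xi\eta)^{e}$ and $\xi',\eta'$ by $(\xi'\eta')^{e}$. The sign $e=\pm1$ is the same for both pairs, because the monodromy commutes with $\iota$. By \eqref{eq:product} and \eqref{eq:ctwist}, we get $\tau_1\in\overline\Gamma$ and $m(\tau_1)=c^{e}$.

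Along $\tau_0$, the punctures $\pm\lambda$ make a full turn around the base point. The monodromy is the Dehn twist along the circle $|z|=\frac34$. It fixes $\xi$ and $\xi'$. Each of the loops $\eta,\eta'$ reaches its puncture by a path crossing this circle once. So it gets conjugated by an element of $\langle\xi,\xi'\rangle$ which is conjugate in that group to $(\xi\xi')^{\pm1}$. By Lemma \ref{lem:pair}, the square of such an element is mapped to $j$, and $j$ commutes with $x$ and $x'$. Therefore $\tau_0^2\in\overline\Gamma$ and $m(\tau_0^2)=j$.

The assertion now follows from Proposition \ref{prop:generation}.
\end{proof}

\begin{proposition}\label{prop:genus}
The connected cover of $B_{\overline\Q}$ defined by $\overline\Gamma$ has genus zero.
\end{proposition}

\begin{proof}
The fibre of this cover is the orbit $\mathcal O$ of $[\rho]$ under $\pi_1^{\mathrm{top}}(B(\mathbb C))$. Let $d=|\mathcal O|$. Every class in $\mathcal O$ is represented by a surjection onto $H$ which maps simple positive loops around $\lambda,1,-\lambda,-1$ to conjugates of $x,y,x',y'$ respectively.

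Take a simple closed curve in $X$ which separates the punctures into two pairs. In a system of generators adapted to the curve, a class in $\mathcal O$ is given by an admissible quadruple, and the Dehn twist conjugates $g_1,g_2$ by $(g_1g_2)^{\pm1}$. By Proposition \ref{prop:twist}, the square of the twist acts trivially on $\mathcal O$ if one of the two pairs is $\{\lambda,-\lambda\}$ or $\{\lambda,1\}$.

The local monodromies at $\lambda=0$ and $\lambda=\infty$ are Dehn twists along curves enclosing $\{\lambda,-\lambda\}$. So their cycles on $\mathcal O$ have length at most two. The two curves occurring for $\tau_1$ are freely isotopic in $X$. On conjugacy classes, $\tau_1$ therefore acts as the square of a Dehn twist along a curve enclosing $\{\lambda,1\}$, so it acts trivially on $\mathcal O$. At $\lambda=-1$ we use the trivial bound. The Riemann--Hurwitz formula for the genus $g$ gives
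\[
2g-2\le-2d+\frac d2+\frac d2+0+(d-1)=-1 .\qedhere
\]
\end{proof}

\subsection{The Galois action at the cusp $\lambda=1$}

Let $\Omega$ be an algebraic closure of $\Q(\lambda)$, realized by Puiseux series in $\varepsilon=1-\lambda$. The real segment from $\half$ to $1$ joins our base point to the geometric point $\operatorname{Spec}\Omega$. We let $\mathcal D\subset\pi_1(B)$ be the image of the decomposition group of the corresponding place of $\Omega$ above $\lambda=1$. It surjects onto $\Gal(\overline\Q/\Q)$. Let $\chi\colon\mathcal D\to\widehat\Z^\times$ be the cyclotomic character, and let $\Delta_+\subset\Delta$ be the closed subgroup generated by $\xi$ and $\eta$.

The next lemma is a standard property of degenerating covers (compare \cite{DE}). We include the argument for our family.

\begin{lemma}\label{lem:cusp}
Let $\gamma\in\mathcal D$. After composition with an inner automorphism of $\Delta$, the automorphism $\gamma$ maps $\xi$, $\eta$ and $\xi\eta$ to $\Delta_+$-conjugates of their $\chi(\gamma)$-th powers.
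\end{lemma}

\begin{proof}
In the coordinate $w=(1-z)/\varepsilon$, the four punctures are $0$, $1$, $2/\varepsilon$ and $(2-\varepsilon)/\varepsilon$. Let $\mathcal Y$ be the open subset of the $(\varepsilon,w)$-plane over $\Q$ defined by
\[
w(w-1)(\varepsilon w-2)(\varepsilon w-2+\varepsilon)(\varepsilon-1)(\varepsilon-2)\ne0 .
\]
It contains the smooth divisor $E=\{\varepsilon=0\}\cong\mathbb{P}^1\smallsetminus\{0,1,\infty\}$, and $\mathcal Y\smallsetminus E$ is the part of $\mathcal X$ where $z\neq\infty$.

A finite \'etale cover of $\mathcal X_\Omega$ is defined over a finite extension of $\Q(\lambda)$. Enlarge this extension so that it is sufficiently ramified at the chosen place. By Abhyankar's lemma and purity of the branch locus, the normalization of the pull-back of $\mathcal Y$ in the cover is then \'etale along $E$. Restriction to $E$ gives an exact functor from finite \'etale covers of $\mathcal X_\Omega$ to those of $E_{\overline\Q}$. It corresponds to a homomorphism
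\[
\phi\colon\pi_1(E_{\overline\Q})\to\Delta,
\]
defined up to conjugation. Since $\mathcal Y$ and $E$ are defined over $\Q$, the functor commutes with the action of the decomposition group. So $\phi$ is $\mathcal D$-equivariant up to inner automorphisms of $\Delta$, where $\mathcal D$ acts on the source through the outer action of $\Gal(\overline\Q/\Q)$.

Over $\mathbb C$, the normalized cover is unramified over the product of $\{|w|\le2,\ w\ne0,1\}$ with a small disc around the place. Hence $\phi$ is induced by the inclusion of this twice punctured disc into the fibre over a small $\varepsilon>0$. It thus maps suitable standard generators at $w=1,0,\infty$ to $\xi,\eta,(\xi\eta)^{-1}$, and its image is $\Delta_+$. By the branch cycle lemma, $\gamma$ maps each of these generators to a conjugate in $\pi_1(E_{\overline\Q})$ of its $\chi(\gamma)$-th power. Applying $\phi$ gives the assertion.
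\end{proof}

\begin{proposition}\label{prop:galois}
If $\gamma\in\mathcal D$ satisfies $\chi(\gamma)\equiv\pm2^i\bmod r$, then $[\rho\circ\gamma]=[F^i\circ\rho]$.
\end{proposition}

\begin{proof}
The map $F$ is an automorphism of the abstract group $G$. Put $\rho_1=F^{-i}\circ\rho\circ\gamma$. We have to show that $[\rho_1]=[\rho]$. Since $\rho_1\circ\iota=\sigma\circ\rho_1$, the pair $(\rho_1(\xi'),\rho_1(\eta'))$ is the image of $(\rho_1(\xi),\rho_1(\eta))$ under $\sigma$. By Lemma \ref{lem:gluing}, it therefore suffices to show that $(\rho_1(\xi),\rho_1(\eta))$ is conjugate to $(x,y)$.

By Lemma \ref{lem:cusp}, the pair $(\rho\gamma(\xi),\rho\gamma(\eta))$ is conjugate to a pair $(x_1,y_1)$ in $\langle x,y\rangle\subset\GL_3$ such that $x_1$, $y_1$ and $x_1y_1$ are conjugate in $\GL_3$ to the $\chi(\gamma)$-th powers of $x$, $y$ and $h$. As $\chi(\gamma)$ is odd, $x_1$ is a transvection. The eigenvalues of $y$ and $h$ are $r$-th roots of unity, so those of $y_1$ and $x_1y_1$ are their powers with exponent $\pm2^i$.

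Apply $F^{-i}$ to this pair. If the sign is negative, conjugate in addition by a representative of the element $-1$ of the Weyl group. Both operations preserve $\GL_3$ and its transvections. The first extracts $2^i$-th roots of the eigenvalues, and the second inverts them.

We arrive at a pair $(x_2,y_2)$ in $\GL_3$ which is conjugate in $G$ to $(\rho_1(\xi),\rho_1(\eta))$. The matrices $y_2$ and $x_2y_2$ differ by a matrix of rank one and have the characteristic polynomials of $y$ and $h$. By Lemma \ref{lem:Levelt}, the pair $(x_2,y_2)$ is conjugate to $(x,y)$.
\end{proof}

\subsection{The main result}

\begin{theorem}\label{thm:main}
Let $n\ge3$ be odd, and let $r$ be an odd positive integer such that $2$ has order $n$ modulo $r$. Then $\Ree(2^n)$ is a regular Galois group over $K=\Q(\zeta_r+\zeta_r^{-1})$. In particular, it is a regular Galois group over $\Qab$.
\end{theorem}

\begin{proof}
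Let $\widetilde B\to B_K$ be the connected finite \'etale cover with $\pi_1(\widetilde B)=\Gamma$. The group $\mathcal D\cap\pi_1(B_K)$ is a decomposition group of the place $\lambda=1$ of $K(\lambda)$. Its elements satisfy $\chi\equiv\pm1\bmod r$, so it is contained in $\Gamma$ by Proposition \ref{prop:galois}. Hence $\widetilde B$ is geometrically connected over $K$, and its smooth completion has a $K$-rational point above $\lambda=1$. By Proposition \ref{prop:genus} it has genus zero. So its function field is a rational function field $K(t)$.

The homomorphism $m\colon\pi_1(\widetilde B)\to R$ defines a Galois extension of $K(t)$. By Proposition \ref{prop:image}, it maps the geometric fundamental group $\overline\Gamma$ onto $R$. So the extension has group $R$ and is regular over $K$. Extending the constants gives the statement over $\Qab$.
\end{proof}

\begin{remark}
For example, $\Ree(8)$ is a regular Galois group over the cubic field $\Q(\zeta_7+\zeta_7^{-1})$. In general, regularity and Hilbert's irreducibility theorem show that every Hilbertian field containing $K$ has infinitely many linearly disjoint Galois extensions with group $\Ree(2^n)$.
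\end{remark}

\section{Extension to the automorphism groups}\label{sec:aut}

The outer automorphism group of $R$ is cyclic of order $n$ and is generated by $F$ (see \cite{SteL}). So far we have used Proposition \ref{prop:galois} only for $i=0$. The general case gives the following.

\begin{theorem}\label{thm:aut}
Let $n$ and $r$ be as in Theorem \ref{thm:main}. Let $K_0\subset\Q(\zeta_r)$ be the fixed field of the subgroup of $(\Z/r)^\times$ generated by $-1$ and $2$. Then $\Aut(\Ree(2^n))$ is a Galois group over $K_0(t)$ and over $K_0$.
\end{theorem}

\begin{proof}
Let $\Gamma_0$ be the set of all $\gamma\in\pi_1(B_{K_0})$ such that $\rho\circ\gamma=g\,(F^i\circ\rho)\,g^{-1}$ for some $i\in\Z$ and $g\in G$. It is an open subgroup containing $\Gamma$. Since $F$ commutes with $\sigma$, the first step in the proof of Proposition \ref{prop:image} shows that $g\in R$.

Such an element $\gamma$ preserves $\ker\rho$ and induces the automorphism $u\mapsto gF^i(u)g^{-1}$ of $H$. This automorphism preserves $R$. By restriction we get a continuous homomorphism $m_0\colon\Gamma_0\to\Aut(R)$.

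By Proposition \ref{prop:galois}, the group $\Gamma_0$ contains $\mathcal D\cap\pi_1(B_{K_0})$. So the corresponding curve is geometrically connected over $K_0$, and its completion has a rational point. It is dominated by $\widetilde B$, so it has genus zero, and its function field is rational over $K_0$.

The image of $m_0$ contains the inner automorphisms by Proposition \ref{prop:image}. An element of $\mathcal D$ with $\chi\equiv2\bmod r$ is mapped into the coset of $F$. Hence $m_0$ is onto. This proves the assertion over $K_0(t)$, and Hilbert's irreducibility theorem gives it over $K_0$.
\end{proof}

\begin{corollary}\label{cor:Q}
The group $\Aut(\Ree(2^n))$ is a Galois group over $\Q$ if $n=3\cdot 7^e$ with $e\ge0$, or if $n\equiv 3\bmod 4$ and both $n$ and $2n+1$ are prime.
\end{corollary}

\begin{proof}
In the first case take $r=7^{e+1}$. Since $2^3=1+7$, the order of $2$ modulo $r$ is $3\cdot7^e$. In the second case take $r=2n+1$. Then $r\equiv7\bmod8$, so $2$ is a square modulo $r$ and has order $n$. In both cases $(\Z/r)^\times$ has order $2n$ with $n$ odd. It is therefore generated by $-1$ and $2$, and $K_0=\Q$.
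\end{proof}

\begin{remark}
The extension of $K_0(t)$ in Theorem \ref{thm:aut} is not regular, since it contains $K$. Our construction does not decide whether the simple groups $\Ree(q)$ themselves are Galois groups over $\Q$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Bel} G.~V. Belyi, \emph{On Galois extensions of a maximal cyclotomic field}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{43} (1979), 267--276.

\bibitem{BH} F.~Beukers and G.~Heckman, \emph{Monodromy for the hypergeometric function ${}_nF_{n-1}$}, Invent. Math. \textbf{95} (1989), 325--354.

\bibitem{Car} R.~W. Carter, \emph{Simple groups of Lie type}, Wiley, 1972.

\bibitem{Cra} D.~A. Craven, \emph{The maximal subgroups of the exceptional groups $F_4(q)$, $E_6(q)$ and ${}^2E_6(q)$ and related almost simple groups}, Invent. Math. \textbf{234} (2023), 637--719; updated version arXiv:2103.04869.

\bibitem{DE} P.~D\`ebes and M.~Emsalem, \emph{Harbater--Mumford components and towers of moduli spaces}, J. Inst. Math. Jussieu \textbf{5} (2006), 351--371.

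\bibitem{FV} M.~D. Fried and H.~V\"olklein, \emph{The inverse Galois problem and rational points on moduli spaces}, Math. Ann. \textbf{290} (1991), 771--800.

\bibitem{SGA1} A.~Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental (SGA 1)}, Lecture Notes in Math. 224, Springer, 1971.

\bibitem{GLY} R.~Guralnick, F.~L\"ubeck and J.~Yu, \emph{Rational rigidity for $F_4(p)$}, Adv. Math. \textbf{302} (2016), 48--58.

\bibitem{M23} X.~Huang, B.~Jackson, K.-H. Lee, B.~Poonen, R.~Pries and S.~Zhang, \emph{The Mathieu group $M_{23}$ is a Galois group over $\Q$}, arXiv:2608.08538.

\bibitem{Law} R.~Lawther, \emph{Jordan block sizes of unipotent elements in exceptional algebraic groups}, Comm. Algebra \textbf{23} (1995), 4125--4156.

\bibitem{LSS} M.~W. Liebeck, J.~Saxl and G.~M. Seitz, \emph{Subgroups of maximal rank in finite exceptional groups of Lie type}, Proc. London Math. Soc. \textbf{65} (1992), 297--325.

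\bibitem{LS} M.~W. Liebeck and G.~M. Seitz, \emph{Unipotent and nilpotent classes in simple algebraic groups and Lie algebras}, Math. Surveys Monogr. 180, Amer. Math. Soc., 2012.

\bibitem{Mal88} G.~Malle, \emph{Exceptional groups of Lie type as Galois groups}, J. Reine Angew. Math. \textbf{392} (1988), 70--109.

\bibitem{Mal91} G.~Malle, \emph{The maximal subgroups of ${}^2F_4(q^2)$}, J. Algebra \textbf{139} (1991), 52--69.

\bibitem{MM} G.~Malle and B.~H. Matzat, \emph{Inverse Galois theory}, second ed., Springer, 2018.

\bibitem{Ste} R.~Steinberg, \emph{Representations of algebraic groups}, Nagoya Math. J. \textbf{22} (1963), 33--56.

\bibitem{SteL} R.~Steinberg, \emph{Lectures on Chevalley groups}, Yale University, 1968.

\bibitem{SV} K.~Strambach and H.~V\"olklein, \emph{On linearly rigid tuples}, J. Reine Angew. Math. \textbf{510} (1999), 57--62.

\bibitem{Vol} H.~V\"olklein, \emph{Groups as Galois groups: an introduction}, Cambridge University Press, 1996.

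\end{thebibliography}

\end{document}
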